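\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rat}{\mathbb{Q}}

\begin{document}
\title{Minimizing Communication in Exact Kernel Summation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2013 Driscoll et al.\ \cite{DGK13} showed that the direct $N$-body method
must move $\Omega(N^2/M)$ words on a machine with $M$ words of fast memory.
In 2024 Saha and Ye \cite{SY24} proved a bound of the same form for attention.
Both results assume that the algorithm computes a value for every pair of
points. Such an assumption can matter: in the plane, exact $N$-body forces take
only $O(N\log^2N)$ operations.

Here we determine when the assumption can be dropped. We consider the sums
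$u_i=\sum_j f(x_i,y_j)v_j$ for a real analytic kernel $f$ in fixed dimension.
We allow every exact algorithm that applies differentiable functions to the
contents of fast memory, with any branching and any recomputation. If $f$ is a
quotient of two finite-rank kernels, then $O(N^{2-\varepsilon})$ words suffice on
almost every input. For every other $f$, almost every input requires
$\Omega(N^2/(M\log(2+N/M)))$ words. The logarithm disappears unless $f$ is
algebraic over the finite-rank kernels.

It follows that exact softmax attention with fixed head dimension has
communication complexity $\Theta(N^2/M+N)$, so FlashAttention is optimal among
all these algorithms. The direct method for gravity in three dimensions is
optimal to within a logarithmic factor. We also obtain bounds for parallel
machines, for scalar outputs and for $k$-body sums. The dependence on the head
dimension remains open, and the bounds do not apply to approximation algorithms.
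\end{abstract}

\section{Introduction}

The running time of a large computation often depends less on its arithmetic
than on its {\em communication}: the words it moves between a slow memory and a
fast memory of size $M$, or between processors. Known lower bounds on
communication usually fix the arithmetic and minimize over its schedules. They
leave open whether different arithmetic could solve the same problem with less
communication.

In this paper we answer that question for the {\em kernel sum}
\begin{equation}\label{eqn:sum}
u_i=\sum_{j=1}^N f(x_i,y_j)\,v_j ,\qquad i=1,\dots,N .
\end{equation}
The inputs are the targets $x_i$, the sources $y_j$ and the weights $v_j$, and
the points have fixed dimension. Forces between particles, Gaussian kernel
methods and, up to normalization, attention all have this form. The {\em direct
method} keeps $\Theta(M)$ targets in fast memory and streams the sources past
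them. It moves $O(N^2/M+N)$ words.

The direct method is optimal among algorithms that evaluate all $N^2$
interactions \cite{DGK13,CDK13}. The proof is the argument of Hong and Kung
\cite{HK81} and of Irony, Toledo and Tiskin \cite{ITT04}, in the general form
given by Ballard, Demmel, Holtz and Schwartz \cite{BDHS09}. One cuts the
execution into segments of $M$ memory operations, and bounds the number of
interactions in a segment by the number of operands available to it. But an
exact algorithm need not evaluate the interactions. For the planar force kernel
$1/(x-y)$, with $x$ and $y$ complex, Gerasoulis \cite{Ger88} computes
(\ref{eqn:sum}) in $O(N\log^2N)$ operations.

The same issue arises for attention with $N$ tokens and head dimension $d$.
FlashAttention \cite{DFE22} moves $O(N^2d^2/M+Nd)$ words. Its authors proved
this optimal for $M=\Theta(Nd)$ and left smaller memories open. Saha and Ye
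\cite{SY24} proved a matching bound for $M\ge d^2$, for algorithms that compute
the entries of the score matrix $QK^T$. Later bounds keep a hypothesis of this
kind \cite{GCL26} or concern a particular approximation scheme \cite{PSZ26}.
Quadratic lower bounds on time for attention and other kernels in small
dimension rest on the Strong Exponential Time Hypothesis
\cite{ACSS20,AS23,SXYY26}. For unrestricted exact algorithms, we know of no
earlier communication bound for these problems that exceeds the size of the
input and output.

We start from the segments of \cite{BDHS09} and change what is counted. At most
$2M$ values enter a segment and at most $2M$ leave it. Whatever happens in
between, the derivative of the segment at a given input is described by $4M^2$
numbers. These numbers, over all segments, determine the Jacobian matrix of the
whole computation, which contains the matrix $[f(x_i,y_j)]$. If the $N^2$
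entries of that matrix are algebraically independent, there must be at least
$N^2/(4M^2)$ segments. Section~\ref{sec:first} proves this as
Theorem~\ref{thm:first}, and Section~\ref{sec:attention} applies it to attention
and Gaussian sums.

Section~\ref{sec:algebraic} treats kernels such as $1/|x-y|$, whose values are
algebraically dependent and so need a different count.
Section~\ref{sec:general} contains the main result, Theorem~\ref{thm:main}: the
bound $N^2/M$ holds for all $N$ and $M$, up to a logarithm, if and only if $f$ is
not a quotient of finite-rank kernels. Section~\ref{sec:scalar} extends the
argument to scalar outputs and $k$-body sums. Section~\ref{sec:open} compares the
bounds with known algorithms and lists what remains open.

The counting tools come from earlier work. Transcendence degree is a classical
measure in algebraic complexity \cite[Ch.~5]{BCS97}. The count of products in
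Section~\ref{sec:algebraic} is due to Shoup and Smolensky \cite{SS97}, and Lokam
\cite{Lok09} applies it to matrices of square roots. Those results concern
arithmetic circuits for a fixed polynomial or matrix. Abelson \cite{Abe80}
bounded the communication between two processors that compute smooth functions
by the rank of a matrix of derivatives. A rank cannot exceed the input size,
which is why we count independent entries.

\section{A First Lower Bound}\label{sec:first}

A word holds one real number. The inputs start in an unbounded slow memory, and
all other words start at zero. A {\em trace} is a finite sequence of loads,
stores and compute instructions, with fixed addresses. A compute instruction
overwrites one word of fast memory with $\varphi(w)$, where $w\in\R^M$ is the
content of fast memory and $\varphi$ is any differentiable function on an open
subset of $\R^M$. Each instruction may have its own $\varphi$. Every output must
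be stored in slow memory. A trace thus defines a differentiable map on an open
set of inputs. Its cost $W$ is its number of loads and stores.

Let $F$ be a real analytic map on a connected open set $\mathcal D\subseteq\R^n$.
An {\em algorithm} for $F$ is a countable set of traces, together with a rule
that selects for each $z\in\mathcal D$ a trace whose output at $z$ is $F(z)$. The
rule is arbitrary and free of charge. This covers programs that use arithmetic,
exponentials, roots, comparisons, rounding, indirect addressing and coin flips:
once the outcomes of the discrete steps are fixed, a trace remains. Values may be
recomputed any number of times. Differentiability is needed to keep an algorithm
from packing all its inputs into one word, and countability to keep it from
having the answer built in.

Fix entries $J_1,\dots,J_T$ of the Jacobian matrix of $F$. They are analytic
functions on $\mathcal D$. We call them {\em algebraically independent} if no
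nonzero polynomial $H$ with rational coefficients has $H(J_1,\dots,J_T)\equiv0$.
The argument has three steps: (1) pass to a single input at which the numbers
$J_t(z)$ are as independent as the functions; (2) cut the trace into segments and
describe each by a few numbers; (3) compare the two counts.

\begin{lemma}\label{lem:point}
Suppose a trace is correct on a set of positive measure. Then there is an input
$z$ at which the trace and $F$ have the same Jacobian matrix, and at which
$J_1(z),\dots,J_T(z)$ satisfy only those rational polynomial relations that hold
identically on $\mathcal D$. If every $\varphi$ is $k$ times continuously
differentiable, the same holds with derivatives of order $k$ in place of first
derivatives.
\end{lemma}

\begin{proof}
Let $Z$ be the set on which the trace is correct. It is relatively closed in an
open set, hence measurable. Let $h$ be the difference between an output of the
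trace and the corresponding component of $F$. If $z\in Z$ and $\nabla h(z)\ne0$,
then $h$ is positive on a small open cone with apex $z$, so $z$ is not a density
point of $Z$. By Lebesgue's density theorem, $\nabla h=0$ almost everywhere on
$Z$. Applying this in turn to the derivatives of $h$ handles orders up to $k$.

If $H(J_1,\dots,J_T)$ is not identically zero, then it is a nonzero analytic
function on a connected open set, and its zero set has measure zero. There are
countably many $H$. So almost every point of $Z$ has both properties.
\end{proof}

For step (2), cut the trace into segments that contain $M$ loads and stores each,
except that the last may contain fewer. The number of segments is
$\sigma\le W/M+1$. We use two of the operand classes of \cite{BDHS09}.
\begin{itemize}
\item {\bf S1:} values in fast memory when the segment begins, and values it
loads from locations that it has not itself written. There are at most $2M$.
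\item {\bf D1:} values that the segment stores, and values in fast memory when it
ends. There are at most $2M$.
\end{itemize}
A segment may also create and discard any number of other values. These must be
excluded or bounded separately in \cite{BDHS09}, but here they play no role.
Composing the instructions of the segment expresses each D1 value as a
differentiable function of the S1 values. Each S1 value is an input, a constant,
or a D1 value of an earlier segment.

Form a directed graph whose vertices are the inputs and the D1 values. Draw an
edge from each S1 value of a segment, other than a constant, to each of its D1
values. Label the edge with the corresponding partial derivative at the input
$z$. The graph has at most $4M^2\sigma$ edges, and its paths have length at most
$\sigma$. By the chain rule, the derivative of an output with respect to an input
is the sum, over all paths between them, of the product of the labels. This gives
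the estimate that takes the place of the Loomis--Whitney inequality.

\begin{lemma}\label{lem:labels}
At any input where a trace with $\sigma$ segments is defined, there is a list of
$4M^2\sigma$ real numbers such that every entry of the Jacobian matrix of the
trace is a polynomial in them, with integer coefficients and degree at most
$\sigma$.
\end{lemma}

For step (3), let $J_1,\dots,J_T$ be algebraically independent, and take a trace
that is correct on a set of positive measure. At the input given by
Lemma~\ref{lem:point}, the field generated over $\Rat$ by the labels contains $T$
algebraically independent numbers. Its transcendence degree is at most its number
of generators, so
\[
T\le 4M^2\sigma\le 4M^2(W/M+1).
\]
A trace that violates this inequality is correct only on a set of measure zero,
and an algorithm has countably many traces. We conclude:

\begin{theorem}\label{thm:first}
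If $T$ entries of the Jacobian matrix of $F$ are algebraically independent, then
every algorithm for $F$ moves at least $T/(4M)-M$ words on almost every input.
\end{theorem}

A message holds at most $M$ words, so the number of messages is at least
$T/(4M^2)-1$. We also get a bound on arithmetic. If each $\varphi$ depends on at
most two words, make every compute instruction a vertex with at most two incoming
edges. The same count shows that at least $T/2$ instructions are needed, whatever
$M$ is.

On a parallel machine with $P$ processors, sends and receives replace stores and
loads, and the inputs and outputs lie in the local memories. Let $W$ be the
largest number of words that any one processor sends and receives. Cut the
instructions of each processor separately. Segments of different processors may
now depend on one another. However, a D1 value needs edges only from S1 values
that arrived before it was computed, so the graph is still acyclic. With local
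memories of size $M$, there are at most $P(W/M+1)$ segments.

Alternatively, suppose each processor starts with at most $n_0$ inputs and ends
with at most $n_0$ outputs, and take its whole run as one segment. If it receives
$w$ words and sends $w'$, it contributes at most
$(n_0+w)(n_0+w')\le(n_0+W/2)^2$ edges. In either case the number of edges must be
at least $T$.

\begin{corollary}\label{cor:parallel}
Under the hypothesis of Theorem~\ref{thm:first}, every parallel algorithm with
local memories of size $M$ has $W\ge T/(4PM)-M$ on almost every input. If each
processor holds at most $n_0$ inputs and $n_0$ outputs, then
$W\ge2\sqrt{T/P}-2n_0$ on almost every input, for any memory size.
\end{corollary}

\section{Consequences for Attention and Gaussian Sums}\label{sec:attention}

To apply Theorem~\ref{thm:first} we need a supply of independent functions. The
following fact is classical.

\begin{lemma}\label{lem:exp}
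Let $p_1,\dots,p_T$ be linearly independent real polynomials without constant
term, and let $r_1,\dots,r_T$ be nonzero real polynomials. Then
$r_1e^{p_1},\dots,r_Te^{p_T}$ are algebraically independent on any nonempty open
set.
\end{lemma}

\begin{proof}
A relation would give an identity $\sum_\mu c_\mu e^{s_\mu}=0$, valid on all of
$\R^n$ by analyticity. Here the $c_\mu$ are nonzero polynomials, and the $s_\mu$
are distinct polynomials without constant term. Choose a line through the origin
on which the $c_\mu$ stay nonzero and the $s_\mu$ stay distinct. Along it, every
difference of two exponents tends to $+\infty$ or $-\infty$ at least linearly. So
one term eventually exceeds the sum of the others in absolute value, a
contradiction.
\end{proof}

\subsection{Attention}

Attention takes $Q,K,V\in\R^{N\times d}$, with rows $q_i,k_j,v_j$, and returns
the rows
\[
o_i=\sum_{j=1}^N \pi_{ij}v_j,\qquad
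\pi_{ij}=\frac{\exp(q_i\cdot k_j)}{\sum_{l}\exp(q_i\cdot k_l)} .
\]
The derivative of the first coordinate of $o_i$ with respect to the first
coordinate of $v_j$ is $\pi_{ij}$. Take the $T=N(N-1)$ entries with $j\ge2$. The
field they generate contains the $T$ functions
\[
\frac{\pi_{ij}}{1-\sum_{l\ge2}\pi_{il}}=\exp\bigl(q_i\cdot(k_j-k_1)\bigr),
\qquad j\ge2 .
\]
The exponents are linearly independent, since the product of the first
coordinates of $q_i$ and $k_j$ occurs in just one of them. By
Lemma~\ref{lem:exp} the field has transcendence degree $T$, so its $T$ generators
are algebraically independent.

\begin{corollary}\label{cor:attention}
For every $d\ge1$, every algorithm for exact attention moves at least
$N(N-1)/(4M)-M$ words on almost every input. For fixed $d$ and $M$ at least a
constant, the communication complexity is $\Theta(N^2/M+N)$.
\end{corollary}

The second statement uses the first when $M\le N/4$. For larger $M$ it uses the
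fact that the outputs must be stored. FlashAttention \cite{DFE22} gives the upper
bound. We also see that exact attention needs at least $N(N-1)/2$ binary
differentiable operations, with no complexity assumption. With a causal mask, the
same proof applies to the $N(N-1)/2$ entries with $2\le j\le i$.

\subsection{Gaussian Sums}

In (\ref{eqn:sum}) we have $\partial u_i/\partial v_j=f(x_i,y_j)$. For
$f(x,y)=\exp(-|x-y|^2)$, the exponents $-|x_i-y_j|^2$ are linearly independent,
again because of their mixed terms. Lemma~\ref{lem:exp} applies with $T=N^2$.

\begin{corollary}\label{cor:gauss}
Every algorithm for the exact Gaussian sum moves at least $N^2/(4M)-M$ words on
almost every input. On $P$ processors that each hold $O(N/P)$ inputs and outputs,
some processor moves at least $2N/\sqrt P-O(N/P)$ words.
\end{corollary}

\section{Algebraic Kernels}\label{sec:algebraic}

Theorem~\ref{thm:first} gives nothing useful for gravity. The kernel values are
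algebraic functions of $O(N)$ coordinates, so only $O(N)$ of them are
algebraically independent. We need a weaker kind of independence, and we now use
the degree bound in Lemma~\ref{lem:labels}.

\subsection{Counting Products}

Call $J_1,\dots,J_T$ {\em multilinearly independent} if the $2^T$ products
$\prod_{t\in S}J_t$, for $S\subseteq\{1,\dots,T\}$, are linearly independent over
$\Rat$. By Lemma~\ref{lem:point} we can pass from functions with this property to
numbers with this property. We then use the count of Shoup and Smolensky.

\begin{lemma}[\cite{SS97}]\label{lem:SS}
Suppose $T$ multilinearly independent real numbers are the values, at one point
of $\R^E$, of integer polynomials of degree at most $\Delta$. Then
$T\le E\log_2\bigl(e(1+T\Delta/E)\bigr)$.
\end{lemma}

\begin{proof}
All $2^T$ products lie in the $\Rat$-span of the monomials of degree at most
$T\Delta$ in the $E$ coordinates. Hence
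$2^T\le\binom{E+T\Delta}{E}\le\bigl(e(1+T\Delta/E)\bigr)^E$.
\end{proof}

Lemma~\ref{lem:labels} supplies $E=4M^2\sigma$ and $\Delta=\sigma$, so that
$T\Delta/E=T/(4M^2)$. The remainder of the proof of Theorem~\ref{thm:first} is
unchanged, and we obtain:

\begin{theorem}\label{thm:second}
If $T$ entries of the Jacobian matrix of $F$ are multilinearly independent, then
every algorithm for $F$ moves at least
\[
\frac{T}{4M\lambda}-M\quad\text{words on almost every input, where}\quad
\lambda=\log_2\Bigl(e\Bigl(1+\frac{T}{4M^2}\Bigr)\Bigr).
\]
\end{theorem}

In the parallel graph a path may be longer, but its length is at most the number
of edges. So Corollary~\ref{cor:parallel} holds for multilinearly independent
entries with $T$ replaced by $T/\log_2(e(1+T))$.

We will combine Theorem~\ref{thm:second} with the trivial bound $W\ge N$ for a
problem with at least $N$ outputs. Suppose $T=\Theta(N^2)$. If
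$M^2\le T/(8\lambda)$, the theorem gives $W\ge T/(8M\lambda)$. Otherwise
$T/(M\lambda)=O(N)$. In both cases
\begin{equation}\label{eqn:logbound}
W=\Omega\left(\frac{N^2}{M\log(2+N/M)}+N\right).
\end{equation}

\subsection{The $N$-Body Problem}\label{sec:nbody}

Given distinct points $x_1,\dots,x_N\in\R^3$ and positive masses $m_j$, we want
the accelerations
\[
a_i=\sum_{j\ne i}m_j\,\frac{x_j-x_i}{|x_j-x_i|^3}.
\]
The set of inputs is open and connected. Put $\rho_{ij}=|x_i-x_j|^2$. For $i<j$,
the derivative of the first coordinate of $a_i$ with respect to $m_j$ is a
nonzero rational function times $\sqrt{\rho_{ij}}$.

We use the following case of Kummer theory \cite[Ch.~VI, \S8]{Lan02}. Suppose
$\rho_1,\dots,\rho_T$ lie in a field of characteristic zero, and no product over
a nonempty subset of them is a square there. Then the $2^T$ subset products of
their square roots are linearly independent over that field.

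Our field is that of the real rational functions of the coordinates. Each
$\rho_{ij}$ is irreducible over $\R$, because a semidefinite quadratic form of
rank at least two has no real linear factor. No two of them are proportional. By
unique factorization, no nonempty product of distinct $\rho_{ij}$ is a square.
Therefore our $\binom N2$ derivatives are multilinearly independent. The same
reasoning applies to the map $u_i=\sum_j|x_i-x_j|v_j$ in any dimension at least
two.

\begin{corollary}\label{cor:nbody}
The bound (\ref{eqn:logbound}) holds, on almost every input, for every algorithm
that computes exact gravitational accelerations in $\R^3$. It also holds for
multiplying the Euclidean distance matrix of $N$ points in $\R^d$, $d\ge2$, by a
vector.
\end{corollary}

\section{Lower Bounds for Arbitrary Kernels}\label{sec:general}

Now let $f$ be any real analytic function on $X\times Y$, where $X$ and $Y$ are
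connected open subsets of Euclidean spaces. A kernel has {\em finite rank} if it
is a finite sum $\sum_t a_t(x)b_t(y)$, with $a_t$ analytic on $X$ and $b_t$
analytic on $Y$. Sums and products of finite-rank kernels have finite rank.
Consider relations
\begin{equation}\label{eqn:relation}
g_0+g_1f+\dots+g_Df^D=0,\qquad
g_0,\dots,g_D\ \text{of finite rank and not all zero}.
\end{equation}
We call $f$ {\em rational} if it satisfies (\ref{eqn:relation}) with $D=1$, that
is, if it is a quotient of finite-rank kernels. We call it {\em algebraic} if it
satisfies (\ref{eqn:relation}) for some $D$, and {\em transcendental} otherwise.
These terms are relative to the finite-rank kernels. For example, $e^{x+y}$ and
$\sin(x-y)/(x-y)$ are both rational.

\subsection{Relations Among the Kernel Values}

Any dependence among the $N^2$ kernel values, however large $N$ is, comes from a
relation for the kernel itself.

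\begin{lemma}\label{lem:relation}
Suppose a nonzero polynomial, of degree at most $D$ in each variable, vanishes
identically on the $N^2$ functions $f(x_i,y_j)$. Then $f$ satisfies
(\ref{eqn:relation}) with this $D$.
\end{lemma}

\begin{proof}
Among such polynomials choose one, $H$, that involves the fewest variables. It is
not constant. Let $\zeta_{ij}$ be a variable that occurs in it, and write
$H=\sum_{m=0}^D H_m\zeta_{ij}^m$, where the $H_m$ do not involve $\zeta_{ij}$.
Some $H_m$ is a nonzero polynomial. It involves fewer variables than $H$, so it
is nonzero on the kernel values at some point of $X^N\times Y^N$.

Freeze all targets except $x_i$, and all sources except $y_j$, at that point.
Every kernel value other than $f(x_i,y_j)$ becomes an analytic function of $x_i$
alone, an analytic function of $y_j$ alone, or a constant. So each $H_m$ becomes
a finite-rank kernel $g_m(x_i,y_j)$, and one of these is nonzero. The identity
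$H=0$ is now (\ref{eqn:relation}).
\end{proof}

Thus the $N^2$ derivatives $\partial u_i/\partial v_j$ are algebraically
independent when $f$ is transcendental. Taking $D=1$, they are multilinearly
independent whenever $f$ is not rational. Theorems~\ref{thm:first} and
\ref{thm:second} apply in these two cases.

\subsection{When the Bound Fails}

For a rational kernel we can avoid forming the interactions. We combine two known
ideas: putting a group of fractions over one denominator \cite{Ger88,MA16}, and
evaluating many polynomials at many points by a rectangular matrix product
\cite{Wil14}. We use Coppersmith's theorem \cite{Cop82}: for every $\delta>0$, a
real $n\times n^{0.17}$ matrix can be multiplied by a real $n^{0.17}\times n$
matrix in $O(n^{2+\delta})$ arithmetic operations.

Let $g_0+g_1f=0$ with $g_1\not\equiv0$. Collect the functions of $x$ that occur
in $g_0$ and $g_1$ into a vector $a(x)\in\R^r$. Then $-g_0=a(x)\cdot\alpha(y)$
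and $g_1=a(x)\cdot\beta(y)$ for analytic maps $\alpha$ and $\beta$. Put
$b=\lceil N^{1/(8r)}\rceil$, and split the sources into $n=\lceil N/b\rceil$
groups of size at most $b$. For a group $G$ and a vector $a$ of $r$
indeterminates, write
\[
\sum_{j\in G}v_j\,\frac{a\cdot\alpha(y_j)}{a\cdot\beta(y_j)}
=\frac{A_G(a)}{B_G(a)},\qquad B_G(a)=\prod_{j\in G}a\cdot\beta(y_j).
\]
Both polynomials have degree at most $b$. They are therefore combinations of a
fixed list of $t\le(b+1)^r=O(N^{1/8})$ monomials. The algorithm has three steps.
\begin{enumerate}
\item Find the coefficients of all $A_G$ and $B_G$ by adding one fraction at a
time. Evaluate the $t$ monomials at every $a(x_i)$. This takes $O(Nt)$
operations.
\item Evaluate all the polynomials at all $a(x_i)$. This is the product of an
$N\times t$ matrix and a $t\times2n$ matrix. It splits into at most $2b$ products
of an $n\times t$ matrix and a $t\times n$ matrix. For large $N$ we have
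$t\le n^{0.17}$, so it takes $O(bn^{2+\delta})=O(N^{2+\delta}/b)$ operations.
\item For each $i$, divide and sum over the groups. This takes $O(N^2/b)$
operations. If some denominator is zero, run the direct method instead.
\end{enumerate}
A denominator vanishes only if some $g_1(x_i,y_j)$ does, and such inputs have
measure zero. With $\delta=1/(72r)$ the total is $O(N^{2-1/(9r)})$ operations.
Each operation needs $O(1)$ loads and stores. Together with
Lemma~\ref{lem:relation} and the direct method, this proves our main result.

\begin{theorem}\label{thm:main}
Let $f$ be a real analytic kernel on $X\times Y$, and let $M$ be at least a
constant depending on $f$. The direct method computes (\ref{eqn:sum}) with
$O(N^2/M+N)$ words moved, and the following hold on almost every input.
\begin{enumerate}
\item[(a)] If $f$ is transcendental, every algorithm moves at least $N^2/(4M)-M$
words. The communication complexity is $\Theta(N^2/M+N)$.
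\item[(b)] If $f$ is not rational, every algorithm moves
$\Omega\bigl(N^2/(M\log(2+N/M))+N\bigr)$ words.
\item[(c)] If $f$ is rational, some algorithm moves $O(N^{2-\varepsilon})$ words,
where $\varepsilon>0$ depends only on $f$. If its denominator has no zeros, this
holds on every input.
\end{enumerate}
\end{theorem}

In case (c), the bound of case (b) fails once $N$ exceeds a fixed power of $M$.
For an illustration, take a component of the Newtonian force $(y-x)/|y-x|^d$ in
$\R^d$, with targets and sources in disjoint open balls. For even $d$ it is
rational, so the planar algorithm has a subquadratic analogue. For odd $d\ge3$
the argument of Section~\ref{sec:nbody} applies, and there is none.

\section{Lower Bounds for Scalar Outputs and $k$-Body Sums}\label{sec:scalar}

If the output is one number, such as an energy, the Jacobian matrix has too few
entries to be useful. We turn to derivatives of order $k\ge2$, and assume in this
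section that every $\varphi$ is $k$ times continuously differentiable. A segment
has about $M^{k+1}$ derivatives of order $k$. We save a factor $M$ by the adjoint
construction of Baur and Strassen \cite{BS83}.

Fix an input. For a vertex $y$ of the graph of Section~\ref{sec:first}, let
$D^jy$ be the array of its derivatives of order $j$ with respect to the inputs.
Let $y=\phi_y(w)$ be a D1 value of segment $s$, where $w$ is the list of S1 values
of that segment. The chain rule of order $k$ reads
\begin{equation}\label{eqn:chain}
D^ky=\sum_l(\partial_l\phi_y)\,D^kw_l+\phi_y^{(k)}[Dw,\dots,Dw]+R_y .
\end{equation}
Here $R_y$ is an integer polynomial in the derivatives of $\phi_y$ and of $w$ of
orders below $k$. An input has $D^k=0$. Let $\mu_y$ be the sum, over all paths
from $y$ to the output $u$, of the product of the labels. Unrolling
(\ref{eqn:chain}) gives
\begin{equation}\label{eqn:adjoint}
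D^ku=\sum_s\Psi_s[Dw,\dots,Dw]+\sum_y\mu_yR_y,
\qquad\text{where}\quad\Psi_s=\sum_{y\text{ in segment }s}\mu_y\phi_y^{(k)} .
\end{equation}
In the term with index $s$, the list $w$ is that of segment $s$.

Take as parameters the entries of each $\Psi_s$, and the derivatives of orders
$1,\dots,k-1$ of each $\phi_y$. A segment contributes at most $(2M)^k$ parameters
of the first kind and $(k-1)(2M)^k$ of the second. For $j<k$ and $y$ in segment
$s$, induction on $s$ shows that $D^jy$ is an integer polynomial of degree at most
$js$ in the parameters. So $\Psi_s[Dw,\dots,Dw]$ and $R_y$ have degree at most
$1+k(s-1)$, while $\mu_y$ has degree at most $\sigma-s$.

By (\ref{eqn:adjoint}), every entry of $D^ku$ is an integer polynomial of degree
at most $k\sigma$ in $k(2M)^k\sigma$ numbers. Using this in place of
Lemma~\ref{lem:labels}, with Lemmas~\ref{lem:point} and \ref{lem:SS} as before,
we obtain:

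\begin{theorem}\label{thm:scalar}
Let $F$ be scalar and $k\ge2$. If $T$ of its derivatives of order $k$ are
algebraically independent, then every algorithm for $F$ with $k$ times
continuously differentiable instructions moves at least
\[
\frac{T}{k\,2^kM^{k-1}}-M
\]
words on almost every input. If they are multilinearly independent, the same
holds with the first term divided by $\log_2\bigl(e(1+T/(2M)^k)\bigr)$.
\end{theorem}

For example, consider the energy $\sum_{i<j}1/|x_i-x_j|$ of $N$ unit charges in
$\R^3$. Its mixed derivative in the first coordinates of $x_i$ and $x_j$ is
$(\rho_{ij}-3\xi^2)/\rho_{ij}^{5/2}$, where $\xi$ is the difference of those
coordinates. This is a nonzero rational function times $\sqrt{\rho_{ij}}$. So
computing this one number takes $\Omega(N^2/(M\log(2+N/M)))-M$ words.

Next consider the weighted $k$-body sum
\begin{equation}\label{eqn:kbody}
\sum_{i_1,\dots,i_k=1}^N f(x^1_{i_1},\dots,x^k_{i_k})\,v^1_{i_1}\cdots v^k_{i_k},
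\end{equation}
with $f$ analytic on a product of connected open sets. Its mixed derivatives in
the weights are the $N^k$ values of $f$. Call $f$ transcendental if it satisfies
no relation (\ref{eqn:relation}) whose coefficients are sums of products of
analytic functions, each of which omits at least one of the $k$ arguments. The
proof of Lemma~\ref{lem:relation} carries over. After we freeze all but one point
of each family, every value of $f$ except the chosen one omits some unfrozen
point.

\begin{corollary}\label{cor:kbody}
If $f$ is transcendental, every algorithm for (\ref{eqn:kbody}) with $k$ times
continuously differentiable instructions moves at least
$N^k/(k2^kM^{k-1})-M$ words on almost every input.
\end{corollary}

This has the same order as the bound of \cite{CDK13,KY14} for algorithms that
evaluate every term.

\section{Attaining the bounds, and open problems}\label{sec:open}

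Table~\ref{tbl:bounds} compares our sequential bounds with known algorithms. In
the parallel case, the replicated direct method of \cite{DGK13} moves
$O(N^2/(PM))$ words per processor for $M$ between $\Theta(N/P)$ and
$\Theta(N/\sqrt P)$. At the upper end of that range this is $O(N/\sqrt P)$, which
matches Corollary~\ref{cor:gauss} for large $P$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|}\hline
Problem & Lower bound & Upper bound\\ \hline\hline
Attention, fixed $d$ & $\Omega(N^2/M)$ & $O(N^2/M)$ \cite{DFE22}\\ \hline
Gaussian or any transcendental kernel & $\Omega(N^2/M)$ & $O(N^2/M)$\\ \hline
Gravity in $\R^3$, or any kernel that is not rational &
$\Omega\bigl(N^2/(M\log(N/M))\bigr)$ & $O(N^2/M)$\\ \hline
Rational kernel & $\Omega(N)$ & $O(N^{2-\varepsilon})$\\ \hline
Transcendental $k$-body sum & $\Omega(N^k/M^{k-1})$ & $O(N^k/M^{k-1})$\\ \hline
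\end{tabular}
\caption{Words moved by exact sequential algorithms on almost every input, for
$M\le cN$ with $c$ a small constant. The dimension, the kernel and $k$ are
fixed.}\label{tbl:bounds}
\end{table}

Three gaps remain. First, we do not know whether the logarithm is needed for
algebraic kernels that are not rational, and we have not found the best exponent
for rational kernels.

Second, Corollary~\ref{cor:attention} is a factor $d^2$ below the cost of
FlashAttention. For growing $d$ it is therefore incomparable with the bound of
\cite{SY24}, which is larger but covers fewer algorithms. Counting independent
derivatives cannot close this gap, because they all lie in a field generated by
$N^2$ exponentials and $3Nd$ inputs.

Third, we do not reach the fractional exponents that the Loomis--Whitney
inequality gives. Consider $\sum_{i,j,l}\exp(A_{il}B_{lj}C_{ij})$ for
$n\times n$ matrices. Its mixed derivative in $A_{il}$ and $B_{lj}$ is a nonzero
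polynomial times $\exp(A_{il}B_{lj}C_{ij})$. Lemma~\ref{lem:exp} and
Theorem~\ref{thm:scalar} give the bound $n^3/(8M)-M$ for all algorithms with twice
continuously differentiable instructions. Algorithms that evaluate every term
from its three operands need $\Omega(n^3/\sqrt M)$ words \cite{CDK13}. Which
exponent is correct for the problem itself is open.

Finally, exactness is essential. For gravity at any fixed accuracy, the fast
multipole method \cite{GR87} takes nearly linear time, and the same is true of
polynomial approximations to attention with small entries \cite{AS23}. Our
results show that these savings cannot be had without error. It would be
interesting to know how the communication cost grows from linear to $N^2/M$ as
the allowed error tends to zero.

\end{document}
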